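\documentclass[10pt, reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\def\C{\mathbb C}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\E{\mathcal E}
\def\J{\mathcal J}
\def\eps{\varepsilon}
\newcommand{\ov}{\overline}
\newcommand{\bra}[1]{\left\langle #1 \right\rangle}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[theorem]{Definition}

\numberwithin{equation}{section}

\begin{document}

\title[Zero packing at large exponents]{On the non-optimality of the Abrikosov lattice for zero packing at large exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hedenmalm conjectured that the triangular (Abrikosov) lattice solves the planar zero packing problem for every exponent $\beta>0$; this was recently established for $\beta=2$. We show that the conjecture fails for all $\beta\geq 1000$. We then determine the minimal discrepancy density over all configurations of zeros as $\beta\to\infty$, namely $1-\rho_\beta\sim 2\sqrt{\pi/(\beta\log\beta)}$, and prove that almost minimizers look locally like stripes.
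\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and main results}

\subsection{The problem}

Let
$$
\E=\big\{\,u(z)=e^{-|z|^2/2}f(z),\quad f \text{ entire}\,\big\}
$$
be the lowest Landau level, with no condition at infinity. Zero packing asks how close $|u|$ can be to a constant on a large disc $D_R=D(0,R)$. For an exponent $\beta>0$, this is measured by the \emph{minimal discrepancy density}
\begin{equation}\label{ZP}\tag{ZP}
\rho_\beta=\liminf_{R\to\infty}\ \inf_{u\in\E}\ \mathcal D_{\beta,R}(u),\qquad \mathcal D_{\beta,R}(u)=\frac1{\pi R^2}\int_{D_R}\big(|u|^\beta-1\big)^2,
\end{equation}
integrals being taken against the Lebesgue measure. This number was introduced by Hedenmalm \cite[Section 7.1]{Hed}. He uses $|f|^\beta e^{-|z|^2}$ with $f$ a polynomial, which is equivalent by a dilation and Taylor approximation.

If $|u|$ is doubly periodic and $\bra{\cdot}$ denotes the mean over a cell, optimizing over the multiples of $u$ gives
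\begin{equation}\label{defJ}
\rho_\beta\leq 1-\J_\beta(u),\qquad \J_\beta(u)=\frac{\bra{|u|^\beta}^2}{\bra{|u|^{2\beta}}}.
\end{equation}
Let $u_\triangle\in\E$ have periodic modulus and simple zeros on an equilateral triangular lattice. The following conjecture is stated in \cite[Section 7.1]{Hed}, where it is named after Abrikosov:
\begin{equation}\label{conj}
\rho_\beta=1-\J_\beta(u_\triangle)\qquad\text{for every }\beta>0.
\end{equation}

\subsection{The physics of \eqref{ZP}}

Elements of $\E$ describe a type II superconductor near its upper critical field, or a Bose--Einstein condensate in fast rotation, and their zeros are the vortices. The quantity $1/\J_2$ is the ratio which Abrikosov \cite{Abr} proposed to minimize in order to select the vortex pattern. The triangular pattern was singled out in \cite{KRA}. For other exponents, \eqref{ZP} amounts to changing the double-well potential, and large $\beta$ corresponds to a narrow well. Thus \eqref{conj} predicts that the vortex crystal does not depend on the potential within this family.

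\subsection{Mathematical results}

For $\beta=2$, the triangular lattice is optimal among lattices by Montgomery's theorem on Theta functions \cite{Mon,ABN}. Its optimality among all states was obtained recently by Di Fratta and Slastikov \cite{DS}, and independently by Cheng \cite{Cheng}, on the basis of the sharp Gaussian minorant constructed in \cite{OAI}. These proofs apply Parseval's identity to $|u|^2$, and are specific to this exponent.

The exponent $\beta=1$ is studied in \cite{Hed,Wen}; its hyperbolic counterpart determines the asymptotic variance of the Beurling transform. On compact Riemann surfaces, Hedenmalm and Xie \cite{HX} found the order of magnitude of a related energy as $\beta\to0$. To our knowledge, \eqref{conj} was not known to fail for any exponent, and the order of $1-\rho_\beta$ as $\beta\to\infty$ was not known.

\subsection{The Theta function and the striped lattices}

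Write $z=x+iy$. For $L>0$ and $n\in\Z$, set
$$
\psi_n(z)=\exp\Big(\frac{z^2}2-\frac{|z|^2}2+2inLz-n^2L^2\Big),\qquad\text{so that}\quad |\psi_n(z)|=e^{-(y+nL)^2}.
$$
Up to normalization, this is the basis of the lowest Landau level on a strip of width $\pi/L$ in which Germain, Schwinte and Thomann \cite[Section 3.3]{GST} expand the lattice states. Each $|\psi_n|$ is maximal along a whole line. With $\nu=e^{-L^2}$, define
\begin{equation}\label{defuL}
u_L(z)=\psi_0(z)\prod_{n\geq1}\big(1+(i\nu)^{2n-1}e^{2iLz}\big)\big(1+(i\nu)^{2n-1}e^{-2iLz}\big).
\end{equation}
By Jacobi's triple product formula, $u_L$ is a constant multiple of $\sum_{n\in\Z}i^{n^2}\psi_n$. Shifting $n$ in this series shows that $|u_L|$ has the periods $\pi/L$ and $\pi/(2L)+iL$. There is one simple zero per cell, and $u_L=u_\triangle$ when $L^2=\sqrt3\pi/2$. When $L$ is large, the zeros sit on dense rows at distance $L$ from each other, separated by zero-free stripes. We shall take
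\begin{equation}\label{defL}
L_\beta=1+\sqrt{(\log\beta)/2}.
\end{equation}

\subsection{Results obtained}

In \textit{Section \ref{sec2}}, we compare stripes with triangles, and disprove \eqref{conj}.

\begin{theorem}[Non-optimality of the Abrikosov lattice]\label{thm1}
For every $\beta\geq1000$,
$$
1-\rho_\beta\ \geq\ \J_\beta(u_{L_\beta})\ \geq\ \frac{2}{L_\beta\sqrt\beta}\ >\ \frac{17}{\beta}\ \geq\ \J_\beta(u_\triangle).
$$
\end{theorem}

Our main result is that the stripes are asymptotically optimal among all configurations, periodic or not.

\begin{theorem}[Sharp asymptotics]\label{thm2}
As $\beta\to\infty$,
$$
1-\rho_\beta\ \sim\ \J_\beta(u_{L_\beta})\ \sim\ 2\sqrt{\frac{\pi}{\beta\log\beta}},\qquad\text{whereas}\qquad \J_\beta(u_\triangle)\sim\frac8\beta .
$$
\end{theorem}

The bound for arbitrary $u$ takes three steps. In \textit{Section \ref{sec3}}, we reduce it to a bound on the length of the \emph{ridges} of $u$, which are arcs of almost critical points of $|u|$.

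\medskip

In \textit{Section \ref{sec4}}, we study the map $\sigma=\ov{f'/f}$. It almost fixes the ridges, so that it resembles a Schwarz reflection \cite{Davis}, and $V(z)=\sigma(\sigma(z))-z$ is small near them. A length--area inequality controls the length of the ridges by the Dirichlet energy of $\log|V|$.

\medskip

In \textit{Section \ref{sec5}}, we bound this energy, with the sharp constant, by counting attracting fixed points. The use of Fatou's theorem to count fixed points of anti-holomorphic maps is due to Khavinson and \'Swi\k{a}tek \cite{KS}; see also \cite{KN,BE}. Perturbing a rational map so as to make neutral points attracting is an idea of Fatou, brought to its sharp form by Shishikura \cite{Shi}. Here the perturbation also has to create the fixed points, and we do this on every level set of $|V|$ by composing with a rational function of small degree.

\medskip

In \textit{Section \ref{sec6}}, we complete the proof and describe the almost minimizers.

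\begin{theorem}[Almost minimizers are locally striped]\label{thm3}
For every $\eta\in(0,1)$ there exist $\eps>0$ and $\beta_0$ with the following property. Let $\beta\geq\beta_0$, $R\geq R_0(\beta,\eta)$, and let $u\in\E$ satisfy
$$
1-\mathcal D_{\beta,R}(u)\geq2(1-\eps)\sqrt{\frac{\pi}{\beta\log\beta}}.
$$
Then for all $z\in D_R$ outside a set of area at most $\eta\pi R^2$,
\begin{enumerate}[$(i)$]
\item the distance from $z$ to the zeros of $u$ is at least $\sqrt{\log\beta}/(\log\log\beta)^4$;
\item the eigenvalues of the Hessian of $-\log|u|$ at $z$ are within $\eta$ of $0$ and $2$, which are their values for $\psi_0$.
\end{enumerate}
\end{theorem}

The classical facts used in the proofs are stated in Appendix \ref{app}.

\subsection{Perspectives}

The threshold $1000$ has not been optimized. Since \eqref{conj} holds at $\beta=2$, a transition takes place between these two values, and it would be interesting to locate it. Our results do not decide the case $\beta=1$. Neither do they say whether a lattice is exactly optimal for a fixed large $\beta$.

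\section{Zero packing on lattices (stripes and triangles)}\label{sec2}

\subsection{The striped lattices}

\begin{prop}\label{propstripes}
Let $L=L_\beta$. Then $\J_\beta(u_L)\geq2/(L\sqrt\beta)$ for $\beta\geq1000$, and
$$
\J_\beta(u_L)\geq\big(1-o(1)\big)\frac1L\sqrt{\frac{2\pi}\beta}\qquad\text{as }\beta\to\infty.
$$
\end{prop}

\begin{proof}
We average over the fundamental domain $0\leq x\leq\pi/L$, $|y|\leq L/2$. For $\beta\geq1000$ we have $L\geq2.85$, and $\nu=e^{1-2L}/\sqrt\beta$.

\medskip
\noindent\underline{The numerator.} If $|y|<L/2$, the logarithm of the modulus of each factor of the product in \eqref{defuL} has mean zero in $x$. Jensen's inequality gives
\begin{equation}\label{num}
L\bra{|u_L|^\beta}\geq\int_{-L/2}^{L/2}e^{-\beta y^2}dy\geq\sqrt{\frac\pi\beta}\,\big(1-e^{-\beta}\big).
\end{equation}

\noindent\underline{The denominator.} With $s=\nu^{2n-1}$, the $n$-th pair of factors equals $1-s^2\pm2is\cos(2Lz)$. Its squared modulus is
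\begin{multline*}
(1-s^2)^2\pm4s(1-s^2)\sin(2Lx)\sinh(2Ly)+4s^2\big(\cos^2(2Lx)+\sinh^2(2Ly)\big)\\
\leq\big(1+s^2+2s\sinh(2L|y|)\big)^2.
\end{multline*}
Summing the logarithms,
$$
\log|u_L|\leq-y^2+2\nu^2+\varphi(|y|),\qquad \varphi(y)=\frac{2\nu\sinh(2Ly)}{1-\nu^2}.
$$
On $[0,L/2]$ we have $\varphi(y)\leq\nu e^{2Ly}$. By convexity, $\varphi(y)\leq\alpha y$ on $[0,1/4]$, where $\alpha=4\nu e^{L/2}$ satisfies $\alpha\sqrt\beta=4e^{1-3L/2}\leq0.152$. The convex function $\nu e^{2Ly}/y^2$ takes the values $4\alpha$ and $4/L^2$ at the ends of $[1/4,L/2]$. Both are less than $1/2$, so that $\varphi(y)\leq y^2/2$ on this interval. Therefore
\begin{equation}\label{den}
L\bra{|u_L|^{2\beta}}\leq e^{4\beta\nu^2}\left[e^{\beta\alpha^2/2}\Big(\sqrt{\frac{\pi}{2\beta}}+\alpha\Big)+\sqrt{\frac\pi\beta}\,e^{-\beta/16}\right].
\end{equation}
Since $\beta\nu^2=e^{2-4L}\leq10^{-4}$, the right-hand side is at most $1.2\sqrt{\pi/(2\beta)}$. It is equivalent to $\sqrt{\pi/(2\beta)}$ as $\beta\to\infty$. Both assertions follow from \eqref{num} and \eqref{den}.
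\end{proof}

\subsection{The triangular lattice}

\begin{prop}\label{proptri}
We have $\J_\beta(u_\triangle)\leq17/\beta$ for $\beta\geq1000$, and $\J_\beta(u_\triangle)\sim8/\beta$ as $\beta\to\infty$.
\end{prop}

\begin{proof}
Let $w=-\log|u_\triangle|$. After a translation and the addition of a constant, $\min w=0$ and the singularities of $w$ form the lattice $\Lambda=\gamma(\Z+e^{i\pi/3}\Z)$, with $\gamma^2=2\pi/\sqrt3$. The cells have area $\pi$. Since $\Delta w=2-2\pi\sum_{\lambda\in\Lambda}\delta_\lambda$, the function $w/(2\pi)$ is the Green function of $\C/\Lambda$, up to an additive constant. In particular it has the symmetries of $\Lambda$.

The elliptic function $2\partial_z^2w$ differs from the Weierstrass function $\wp$ by a constant, which vanishes by rotational symmetry. The Hessian of $w$ thus has eigenvalues $1\pm|\wp|$. By \cite[\S18.13]{AS},
$$
\wp'^2=4\wp^3-g_3,\qquad \wp''=6\wp^2,\qquad \sqrt{g_3}=\Big(\frac{\Gamma(1/3)^3}{2\pi\gamma}\Big)^3\in(4.1,\,4.15).
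$$
The Green function of a flat torus has at most five critical points \cite{LW,BE}. By symmetry, they are here the three half-periods and the two centers $\pm z_*$ of the triangles. At the half-periods $|\wp|^3=g_3/4>1$, so these are saddle points. Hence $\pm z_*$ are the only local minima.

By symmetry again, $\wp(z_*)=0$. We can write $w(z_*+z)=|z|^2/2+\Re H(z)$, where $H(0)=H'(0)=0$ and $H''(z)=\wp(z_*+z)$. If $|H''(z)|\leq4.5|z|$ on a centered disc of radius at most $1/5$, the equation $\wp''=6\wp^2$ improves this to
$$
|H''(z)|\leq4.15|z|+\tfrac12(4.5)^2|z|^4\leq4.3|z|.
$$
By continuity, $|H''(z)|\leq4.5|z|$, and thus $w(z_*+z)\geq0.35|z|^2$, for all $|z|\leq1/5$. As there is no other local minimum, $w\geq0.014$ on the complement of the two discs $D(\pm z_*,1/5)$ in the torus. For $\beta\geq1000$ we obtain
$$
\bra{e^{-\beta w}}\leq\frac{2}{0.35\,\beta}+e^{-0.014\beta}\leq\frac{5.72}\beta,\qquad \bra{e^{-2\beta w}}\geq\frac2\beta\big(1-e^{-\beta/25}\big),
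$$
the second bound coming from Jensen's inequality on circles around $\pm z_*$. This proves the first assertion. Laplace's method gives $\bra{e^{-\beta w}}\sim4/\beta$, hence the second one.
\end{proof}

The function $2\sqrt\beta/L_\beta$ increases on $[1000,\infty)$ and exceeds $22$ at $\beta=1000$. Together with \eqref{defJ}, the two propositions prove Theorem \ref{thm1}.

\section{Zero packing on discs (reduction to ridges)}\label{sec3}

For $u=e^{-|z|^2/2}f\in\E$, we write
$$
w=-\log|u|,\qquad F=2e^{-\beta w}-e^{-2\beta w}\leq1,\qquad\text{so that}\quad 1-\mathcal D_{\beta,R}(u)=\frac1{\pi R^2}\int_{D_R}F.
$$
By the Cauchy--Schwarz inequality,
\begin{equation}\label{mass}
\int_{D_R}F\geq0\quad\Longrightarrow\quad\int_{D_R}|u|^{2\beta}\leq4\pi R^2.
\end{equation}
For $a\in\C$, the entire function $f_a(z)=f(z)e^{-\ov az+|a|^2/2}$ satisfies $|f_a|=|u|e^{|z-a|^2/2}$. Since $|f_a|^{2\beta}$ is subharmonic,
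\begin{equation}\label{submean}
|u(a)|\leq e^{1/2}\Big(\frac1\pi\int_{D(a,1)}|u|^{2\beta}\Big)^{1/(2\beta)}.
\end{equation}

\subsection{Control of the degree}

We first replace $f$ by a polynomial of the natural degree. A reduction of this kind is obtained in \cite{Wen} by $\ov\partial$-methods; truncating the Taylor series is enough for our purposes.

\begin{lemma}\label{lemtrunc}
Fix $\beta\geq1$. Let $R$ be large, $R'=R-2\sqrt R$, and let $u\in\E$ satisfy $\mathcal D_{\beta,R}(u)\leq1$. There is a polynomial $\widetilde f$ of degree $\lfloor R^2\rfloor$, with simple zeros, such that $\widetilde u=e^{-|z|^2/2}\widetilde f$ satisfies
$$
\sup_{D_{R'}}|u-\widetilde u|\leq e^{-R/2},\qquad \mathcal D_{\beta,R'}(\widetilde u)\leq\mathcal D_{\beta,R}(u)+O(R^{-1/2}).
$$
\end{lemma}

\begin{proof}
Let $R_1=R-1$. By \eqref{mass} and \eqref{submean}, $|u|\leq4R$ on $\ov{D_{R_1}}$. The $n$-th Taylor coefficient of $f$ is therefore at most $4Re^{R_1^2/2}R_1^{-n}$ in modulus. If $|z|=sR_1\leq R'$, then $1-s\geq R^{-1/2}$, and the terms with $n>R^2$ contribute to $u(z)$ at most
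$$
\frac{4R}{1-s}\exp\Big(R_1^2\big(\tfrac12(1-s^2)+\log s\big)\Big)\leq4R^{3/2}e^{-R_1^2(1-s)^2}\leq 4R^{3/2}e^{-R_1^2/R}.
$$
We drop these terms, and perturb the result slightly to get the exact degree and simple zeros. This gives the first estimate. The second follows from it, since $|u|\leq4R$ and $R^2/R'^2=1+O(R^{-1/2})$.
\end{proof}

\subsection{Conventions}

Until the end of Section \ref{sec5}, we fix $\eps\in(0,1/10]$, set
$$
T=\log\beta,
$$
and assume that $\beta$ is large in terms of $\eps$. We also assume that
\begin{equation}\label{H}
\begin{cases}
R\geq\beta,\qquad \int_{D_R}F\geq0,\\[2pt]
f\text{ is a polynomial of degree }N\text{ with simple zeros},\quad 2\leq N\leq(1+\eps)R^2.
\end{cases}
\end{equation}
The constants $c,C>0$, and those implied by $O(\cdot)$, depend only on $\eps$. The notation $o(\cdot)$ refers to $\beta\to\infty$, uniformly in $R$ and $f$.

Gradients are identified with complex numbers. Set
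$$
S=f'/f,\qquad \sigma=\ov S,\qquad m=1+|S'|.
$$
Away from the zeros of $f$, we have
$$
\nabla w(z)=z-\sigma(z),\qquad \Delta w=2,
$$
and the Hessian of $w$ has eigenvalues $1\pm|S'|$. In particular $\big|\nabla|\nabla w|\big|\leq m$. Since $\nabla w$ is harmonic, its modulus is subharmonic, and
$$
\mu=\Delta|\nabla w|
$$
is a nonnegative measure on $\{f\neq0\}$. For $u=\psi_0$ it would be four times the length measure on the real axis.

\subsection{The ridges}

\begin{df}
A \emph{ridge} is an arc of diameter at least $T^{-2}$, each point $a$ of which satisfies
$$
D(a,10T)\subset D_R,\qquad \sup_{D(a,10T)}|u|\leq2,\qquad|u(a)|\geq\frac12,\qquad|\nabla w(a)|\leq\frac{T^{13}}\beta.
$$
We denote by $E$ the union of all ridges, and by $E^*$ its open $\beta^{-1/4}$-neighborhood.
\end{df}

\begin{prop}\label{propridge}
There holds
$$
\int_{D_R}F\leq\frac14\sqrt{\frac{2\pi}\beta}\,\mu(E^*)+\frac{CR^2}{T\sqrt\beta}.
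$$
\end{prop}

\begin{proof}
\underline{Localization.} Let $r_0>0$ be a small absolute constant. Let $(\theta_j)$ be a partition of unity made of translates of one smooth function $\theta\geq0$, with $\theta_j$ supported in the square $\Sigma_j$ of side $2r_0$ centered at $a_j=x_j+iy_j\in r_0(\Z+i\Z)$. Call $j$ admissible if $D(a_j,20T)\subset D_R$ and the integral of $|u|^{2\beta}$ over this disc is at most $\beta$. By \eqref{mass}, at most $C(RT+R^2T^2/\beta)$ squares with a non-admissible index meet $D_R$. As $F\leq1$ and $R\geq\beta$, their contribution is absorbed by the error term. It suffices to prove, for admissible $j$, that
\begin{equation}\label{local}
\int F\theta_j\leq\frac14\sqrt{\frac{2\pi}\beta}\int_{E^*}\theta_j\,d\mu+\frac{C}{T\sqrt\beta}.
\end{equation}

By \eqref{submean}, $|u|\leq2$ on $D(a_j,19T)$. Outside the set $A=\{|w|\leq T/\beta\}$ we have $F\leq2/\beta$, so we may assume that $A\cap\Sigma_j$ contains a point $a$. Then $|f_a|\leq4$ on $D(a,1)$ and $|f_a(a)|\geq1/2$. Hence $f_a$ has a bounded logarithm near $a$, and $w$ extends to a bounded holomorphic function of $(x,y)$ on a bidisc around $a$, the radii and the bounds being absolute. Since $\Delta w=2$, we may assume, exchanging the roles of $x$ and $y$ if needed, that $w_{yy}\geq1/2$ on a disc $D'$ of absolute radius centered at $a$. We take $r_0$ much smaller than this radius.

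If $|w_y|\geq\beta^{-1/4}$ on $A\cap\Sigma_j$, then by convexity this set meets each vertical line in length at most $4T\beta^{-3/4}$, and \eqref{local} holds. Otherwise, if $r_0$ is small enough, the implicit function theorem solves $w_y=0$ as $y=Y(x)$. Here $Y-y_j$ is holomorphic and bounded by $C$ for $|x-x_j|<10r_0$, and the real graph of $Y$ lies in $D'$. Set
$$
b(x)=w(x,Y(x)),\qquad k(x)=w_{yy}(x,Y(x)).
$$
Along the graph,
\begin{equation}\label{graph}
\nabla w=(b',0),\qquad w_{xy}=-kY',\qquad b''=2-k(1+Y'^2).
\end{equation}

\medskip
\noindent\underline{Integration in $y$.} Fix $x$ with $|x-x_j|\leq r_0$. If $b(x)>T^4/\beta$, the vertical segment does not meet $A$. If $b(x)<-T^4/\beta$, then $w_y^2\geq w-b\geq T^4/(2\beta)$ on its intersection with $A$, whose length is therefore at most $C/(T\sqrt\beta)$. In both cases $\int F\theta_j\,dy\leq C/(T\sqrt\beta)$.

Suppose that $|b(x)|\leq T^4/\beta$. The intersection with $A$ is contained in $I=\{|y-Y|\leq3T^2/\sqrt\beta\}$. On $I$ we have $\beta w=\beta b+\beta k(y-Y)^2/2+O(\tau)$, where $\tau=T^6/\sqrt\beta$. With $X=e^{-\beta b}$, this gives
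$$
\int_IF\,dy\leq2X(1+C\tau)\sqrt{\frac{2\pi}{\beta k}}-X^2(1-C\tau)\sqrt{\frac{\pi}{\beta k}}\leq2(1+C\tau)\sqrt{\frac\pi{\beta k}}.
$$
Moreover $F\theta_j\leq F\min_I\theta_j+CT^2/\sqrt\beta$ on $I$, because $F\leq1$. Altogether,
\begin{equation}\label{vertical}
\int F\theta_j\leq\int_{\{|b|\leq T^4/\beta\}}2\sqrt{\frac\pi{\beta k}}\;\theta_j(x,Y(x))\,dx+\frac C{T\sqrt\beta}.
\end{equation}

\medskip
\noindent\underline{Extracting the ridges.} Let $p$ be the Taylor polynomial of $b$ at $x_j$ of degree $\lceil T\rceil$. On $|x-x_j|\leq r_0$, it approximates $b$ within $1/\beta$ in the $\mathcal C^2$ norm. The subset of this interval where $|p|\leq2T^4/\beta$ contains $\{|b|\leq T^4/\beta\}$, and is a union of $O(T)$ disjoint intervals. Those shorter than $T^{-2}$ have total length $O(1/T)$. Let $J$ be the union of the others. Applying \eqref{markov} twice on each of them, we get $|b'|+|b''|\leq CT^{12}/\beta$ on $J$. By \eqref{graph}, the graph of $Y$ over each interval of $J$ is a ridge, and
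$$
k=\frac2{1+Y'^2}+O(T^{12}/\beta)\quad\text{on }J.
$$
Thus \eqref{vertical} becomes
\begin{equation}\label{length}
\int F\theta_j\leq\sqrt{\frac{2\pi}\beta}\int_J\theta_j(x,Y)\sqrt{1+Y'^2}\,dx+\frac C{T\sqrt\beta}.
\end{equation}

\medskip
\noindent\underline{Comparing length and $\mu$.} Choose a smooth $\alpha(x)\in[0,1]$, supported in $J$ and equal to $1$ on $J$ except for a set of length $O(1/T)$, whose first two derivatives are $O(T^4)$. Fix a smooth $\zeta(s)\in[0,1]$ supported in $(-1,1)$, with $\zeta(0)=1$. Let
$$
\ell=\beta^{-1/4},\qquad s=(y-Y(x))/\ell,\qquad\phi=\theta_j(x,y)\,\alpha(x)\,\zeta(s).
$$
Then $0\leq\phi\leq\theta_j\mathbf 1_{E^*}$. By \eqref{graph}, on the support of $\phi$,
$$
|\nabla w|=\frac{2\ell|s|}{\sqrt{1+Y'^2}}+O(\ell^2),\qquad\Delta\phi=\theta_j(x,Y)\,\alpha\,(1+Y'^2)\frac{\zeta''(s)}{\ell^2}+O\Big(\frac{T^4}\ell\Big).
$$
Since $\int|s|\zeta''(s)\,ds=2$ and $\mu\geq0$,
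$$
\int_{E^*}\theta_j\,d\mu\geq\int|\nabla w|\,\Delta\phi=4\int_J\theta_j(x,Y)\sqrt{1+Y'^2}\,dx+O(1/T).
$$
With \eqref{length}, this proves \eqref{local}.
\end{proof}

\section{Analysis around the ridges}\label{sec4}

\subsection{Staying away from the zeros}

The zeros of $f$ may cluster, so a bound on $\nabla w$ at one point does not keep them away from this point. A bound along a path does.

\begin{lemma}\label{lemaway}
Assume that $\dist(a,E)<2T$, and that $a$ is the origin of a path of diameter at least $T^{-3}$ along which $f\neq0$ and $|\nabla w|\leq2T$. Then on $D(a,T^{-11})$,
$$
f\neq0,\qquad|\nabla w|\leq CT,\qquad w\leq2T^3.
$$
In particular $|S'|\leq CT^{12}$ on $D(a,T^{-11}/2)$.
\end{lemma}

\begin{proof}
Pick $z_0\in E$ with $|a-z_0|<2T$, and apply Lemma \ref{lemlandau} to $f_{z_0}$ on $D(z_0,10T)$, with $B=51T^2$. Since $f_{z_0}'/f_{z_0}=S-\ov{z_0}$, there is a polynomial $P$ of degree at most $n=\lceil102T^2\rceil$, with the same zeros as $f$ in $D(z_0,5T/2)$, such that $P(a)=1$ and
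\begin{equation}\label{PP}
\ov{\nabla w}=-P'/P+O(T)\quad\text{on }D(z_0,5T/2).
\end{equation}

Follow the path until either $|P|$ reaches $2$, or the part covered reaches diameter $T^{-6}$. Call this part $K$, and let $d>0$ be its diameter. By \eqref{PP}, $|P'|\leq CT$ on $K$. By \eqref{growth}, the same is true within distance $d/n^2$ of $K$. The connected set $K$ is covered by $O(n^4)$ discs of radius $d/n^2$ centered on $K$, and on each of them $P$ oscillates by $O(Td/n^2)$. Hence
$$
|P-1|\leq CTn^2d\leq C/T\quad\text{on }K.
$$
So $|P|$ did not reach $2$, and $d=T^{-6}$. As $d/n^2\geq T^{-11}$, we get $|P'|\leq CT$ and $|P-1|\leq1/2$ on $D(a,T^{-11})$. By \eqref{PP}, this gives the first two assertions.

By \eqref{remez} with $H=T^3$, the disc $D(a,T^{-11})$ contains a point where $|f_{z_0}|\geq e^{-T^3}/2$. With the gradient bound, this gives $w\leq2T^3$. Finally, the bound on $S'$ is Cauchy's estimate for $S-\ov a$.
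\end{proof}

\subsection{The approximate reflection}

Let $S^*(z)=\ov{S(\ov z)}$ and
$$
g=\sigma\circ\sigma=S^*\circ S,\qquad V(z)=g(z)-z=-\nabla w(z)-\nabla w(\sigma(z)).
$$
The rational maps $S$ and $S^*$ have degree $N$, hence at most $2N-2$ critical values each. A critical value of $g$ is either a critical value of $S^*$, or the image under $S^*$ of a critical value of $S$. Thus, although $g$ has degree $N^2$,
\begin{equation}\label{cv}
g\text{ has at most }4N\text{ distinct critical values.}
\end{equation}

Set $\delta=\beta^{-\eps}$. Let $\Omega$ be the union of those connected components of
\begin{equation}\label{defOmega}
\big\{z\;:\;f(z)\neq0,\quad\dist(z,E)<T,\quad|\nabla w(z)|<T,\quad|V(z)|<\delta\big\}
\end{equation}
which meet $E$, and let
$$
\Omega_1=\big\{z\in\Omega\;:\;\dist(z,E)\leq T/2,\quad|\nabla w(z)|\leq T/2,\quad|V(z)|\leq\delta^2\big\}.
$$

\begin{lemma}\label{lemOmega}
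The following properties hold.
\begin{enumerate}[$(i)$]
\item If $a\in\Omega$, then $S$ and $V$ are holomorphic on $D(a,T^{-27})$, where $|S'|\leq CT^{12}$ and $|V'|\leq CT^{27}\delta$.
\item $\dist(\Omega_1,\partial\Omega)\geq T^{-28}$.
\item $E^*\subset\Omega$, and $|V|\leq\beta^{\eps-1}$, $|\nabla w|\leq1$ on $E^*$.
\item $\Omega\subset D_R$ and $\int_\Omega|S'|^2\leq\pi R^2$. Hence $\|m\|_{L^2(\Omega)}\leq2\sqrt\pi R$.
\end{enumerate}
\end{lemma}

\begin{proof}
Lemma \ref{lemaway} applies at each $a\in E$, and $|\sigma(a)-a|\leq T^{13}/\beta$. Consequently $|V|\leq CT^{25}/\beta$ on $E$, and $E\subset\Omega$.

\medskip
\noindent$(i)$ Take a path in $\Omega$ which starts at $a$ and runs through a whole ridge. Its image under $\sigma$ has diameter at least $T^{-3}$. Along this image, $|\nabla w(\sigma(z))|\leq|\nabla w(z)|+|V(z)|\leq2T$. Lemma \ref{lemaway} therefore applies both at $a$ and at $\sigma(a)$. It follows that $\sigma$ maps $D(a,T^{-24})$ into $D(\sigma(a),T^{-11})$, and that $V$ is holomorphic and bounded by $CT$ on $D(a,T^{-24})$.

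The Taylor polynomial of $V$ at $a$ of degree $\lceil3T\rceil$ approximates $V$ within $1/\beta$ on $\ov{D(a,T^{-24}/2)}$. It is bounded by $2\delta$ on the initial part of the path of diameter $T^{-24}/2$. By \eqref{growth}, $|V|\leq C\delta$ on $D(a,2T^{-27})$. Cauchy's estimate concludes.

\medskip
\noindent$(ii)$ If $a\in\Omega_1$, then by $(i)$ the disc $D(a,T^{-28})$ lies in the set \eqref{defOmega}, hence in $\Omega$.

\medskip
\noindent$(iii)$ If $a\in E$, the last step in the proof of $(i)$ can be carried out along a ridge through $a$. It gives $|V|\leq CT^{25}/\beta$ on $D(a,T^{-27})$. On this disc $|\nabla w|\leq1$, by the bound on $S'$.

\medskip
\noindent$(iv)$ If $a,a'\in\Omega$ and $g(a)=g(a')$, then $|a-a'|<2\delta$. Since $|g'-1|\leq1/2$ on $D(a,T^{-27})$, this forces $a=a'$. Thus $g$, and therefore $\sigma$, is injective on $\Omega$, and $\int_\Omega|S'|^2$ is the area of $\sigma(\Omega)$. Both $\Omega$ and $\sigma(\Omega)$ lie within distance $2T$ of $E$, hence in $D_R$.
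\end{proof}

\subsection{A length--area inequality}

Define
$$
\kappa=V'/V,\qquad U=\big\{z\in\Omega_1\;:\;|V(z)|\geq\beta^{\eps-1}\big\},
$$
and note that $|\kappa|=\big|\nabla\log|V|\big|$.

\begin{prop}\label{propLA}
There holds
$$
\mu(E^*)\leq\frac1{(1-3\eps)T}\int_U|\kappa|\,m+\frac{CR^2}T.
$$
\end{prop}

\begin{proof}
Let $\chi_0$ be equal to $1$ on $[-\infty,-(1-\eps)T]$, to $0$ on $[-2\eps T,\infty)$, and affine in between. Let $\chi_1$ be equal to $1$ on $[0,1]$, to $0$ on $[T/2,\infty)$, and affine in between. On $\Omega$, set
$$
\chi=\chi_0(\log|V|)\,\chi_1(|\nabla w|)\,\chi_1(\dist(\cdot,E)).
$$
By Lemma \ref{lemOmega}, $\chi$ is Lipschitz, compactly supported in $\Omega$, and equal to $1$ on $E^*$. Almost everywhere,
$$
|\nabla\chi|\leq\frac{|\kappa|\mathbf 1_U}{(1-3\eps)T}+\frac{Cm}T.
$$
Now $\mu(E^*)\leq\int\chi\,d\mu=-\int\nabla\chi\cdot\nabla|\nabla w|\leq\int_\Omega|\nabla\chi|\,m$, and we use Lemma \ref{lemOmega} $(iv)$.
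\end{proof}

\section{Counting attracting fixed points}\label{sec5}

\subsection{Squares and cells}

The \emph{Whitney squares} of $\Omega$ are the maximal closed dyadic squares $Q$ such that $\dist(Q,\C\setminus\Omega)\geq20r_Q$, where $r_Q$ is the side of $Q$. They cover $\Omega$, have disjoint interiors, and
$$
20r_Q\leq\dist(z,\partial\Omega)\leq45r_Q\quad\text{for }z\in Q.
$$
Since $\Delta w=2$ and $|\nabla w|<T$ in $\Omega$, the divergence theorem on a disc gives $r_Q\leq T$. The concentric squares $3Q$ have bounded overlap and $m^2$ is subharmonic, so that
\begin{equation}\label{maxm}
\sum_Qr_Q^2\max_Qm^2\leq C\int_\Omega m^2\leq CR^2.
\end{equation}

Let $\mathcal Q$ be the finite family of Whitney squares with $r_Q\geq T^{-30}$ and $\max_Q|V|\geq1/\beta$. By Lemma \ref{lemOmega} $(ii)$, it contains all Whitney squares which meet $U$. Divide each $Q\in\mathcal Q$ into $\lceil T^{3/4}\rceil^2$ equal squares, called \emph{cells}. For a cell $q$ of center $a_q$ and side $\lambda_q\in[T^{-31},T]$, write $\kappa_q=\kappa(a_q)$ and $M_q=\lambda_q|\kappa_q|$.

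\begin{df}
A cell $q$ is \emph{regular} if $V$ does not vanish on $q$ and
$$
\max_q|V|\geq1/\beta,\qquad T^{1/8}\leq M_q\leq T^{2/5},\qquad\lambda_q^2\max_q|\kappa'|\leq T^{-1/5}.
$$
We denote by $\mathcal R$ the union of the regular cells.
\end{df}

On a regular cell, $V$ is close to an exponential with many oscillations:
\begin{equation}\label{model}
V=(1+o(1))V_q,\qquad\kappa=(1+o(1))\kappa_q,\qquad\text{where }V_q(z)=V(a_q)e^{\kappa_q(z-a_q)}.
\end{equation}

\begin{lemma}\label{lemirr}
For $Q\in\mathcal Q$, the set $Q^\flat=\{z\in Q\setminus\mathcal R:|V(z)|\geq1/\beta\}$ satisfies
$$
\int_{Q^\flat}|\kappa|\leq T^{9/10}r_Q.
$$
\end{lemma}

\begin{proof}
We rescale so that $r_Q=1$; the cells then have side $\lambda\sim T^{-3/4}$. Apply Lemma~\ref{lemlandau} to $V$, with $B=T$, on the disc of radius $12$ centered at a maximum point of $|V|$ on $Q$. With Cauchy's estimate, we get on $Q$
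$$
\kappa=\sum_{i=1}^n\frac1{z-z_i}+G,\qquad n\leq2T,\qquad|G|+|G'|\leq CT.
$$
The function $W=T+\sum_i(|z-z_i|+\lambda)^{-2}$ has integral $O(T\log T)$ over $Q$, and its values on any one cell are comparable. The cells where $\max W>T^{5/4}$ thus have total area $O(T^{-1/4}\log T)$. By \eqref{L1}, they contribute $O(T^{7/8}\sqrt{\log T})$ to the integral.

On any other cell, $|z-z_i|\geq T^{-5/8}-\lambda\geq\lambda$ for all $i$. Therefore $V\neq0$, and
$$
|\kappa'|\leq CW\leq CT^{5/4},\qquad|\kappa|\leq CT+C\sqrt{nW}\leq CT^{9/8}.
$$
If such a cell meets $Q^\flat$, the only condition of regularity which can fail is $M_q\geq T^{1/8}$. In this case $|\kappa|\leq CT^{7/8}$ on the cell. The lemma follows.
\end{proof}

\subsection{The sharp bound on the regular cells}

\begin{prop}\label{propcount}
There holds $\|\kappa\|_{L^2(\mathcal R)}\leq(1+4\eps)\sqrt{8\pi T}\,R$.
\end{prop}

\begin{proof}
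In this proof, all cells are regular. Let $q'$ and $q''$ be the squares concentric with $q$, of sides $(1-\eps)\lambda_q$ and $(1-2\eps)\lambda_q$.

\medskip
\noindent\underline{The model equation.} For $t\in\R$, let $n_q(t)$ be the number of solutions in $q''$ of
$$
V_q(z)=c_q,\qquad\text{where}\quad c_q=-e^{-t}\,\ov{\kappa_q}/|\kappa_q|.
$$
In the variable $\kappa_q(z-a_q)$, the square $q''$ has side $(1-2\eps)M_q$. As $t$ varies, the solutions move at unit speed on horizontal lines spaced by $2\pi$. Hence
\begin{equation}\label{intn}
\int_\R n_q(t)\,dt=\frac{(1-2\eps)^2}{2\pi}M_q^2+O(M_q),\qquad\big|\{t:n_q(t)>0\}\big|\leq2M_q.
\end{equation}
By regularity, $-T-2T^{2/5}\leq\log|V_q|\leq-\eps T+1$ on $q$. So every $n_q$ vanishes outside the interval $I=[\eps T/2,\,T+\eps T/2]$, which has length $T$.

\medskip
\noindent\underline{The perturbation.} Fix $t\in I$, and let $\mathcal A_t$ be the set of cells with $n_q(t)>0$. Let $\omega$ be given by Lemma \ref{lemrunge} with $k=\lceil\log^2T\rceil$, and define the rational function
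$$
\Psi(z)=z-\sum_{q\in\mathcal A_t}c_q\,\omega\Big(\frac{z-a_q}{\lambda_q}\Big).
$$
It is not constant, since $\Psi(z)\sim z$ at infinity, and its degree is at most $1+Ck\,\#\mathcal A_t$. The centers of the cells are $T^{-31}$-separated and $\lambda_q\leq T$, so that $\sum_q(1+|z-a_q|/\lambda_q)^{-3}\leq CT^{64}$ for every $z$. Since $3^{-k}T^{64}\to0$ and all the $c_q$ have modulus $e^{-t}$,
\begin{equation}\label{Psi}
\Psi(z)=z-c_q+o(e^{-t})\qquad\text{for }z\in q',\ q\in\mathcal A_t.
\end{equation}

\medskip
\noindent\underline{The fixed points.} Let $z_1\in q''$ solve $V_q(z_1)=c_q$, and write $z=z_1+s/\kappa_q$ with $|s|\leq1$. As $M_q\geq T^{1/8}$, the disc $D(z_1,2/|\kappa_q|)$ lies in $q'$. As $e^{-t}|\kappa_q|\leq\beta^{-\eps/2}T^{32}=o(1)$, this disc contains $g(z)=z+V(z)$. By \eqref{model} and \eqref{Psi},
$$
\Psi(g(z))-z=V(z)-c_q+o(e^{-t})=c_q\big(e^s-1+o(1)\big),\qquad|s|\leq1.
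$$
By Rouch\'e's theorem and Cauchy's estimate, $\Psi\circ g$ has a fixed point with $s=o(1)$, whose multiplier is
$$
1+c_q\kappa_q(1+o(1))=1-e^{-t}|\kappa_q|(1+o(1)).
$$
This fixed point is attracting. Different solutions in one cell are at least $2\pi/|\kappa_q|$ apart, and different cells have disjoint interiors. We have thus found $\sum_qn_q(t)$ distinct attracting fixed points.

\medskip
\noindent\underline{Conclusion.} By \eqref{cv}, the map $\Psi\circ g$ has at most $4N+2\deg\Psi-2$ distinct critical values. Fatou's theorem (Section \ref{secfatou}) yields
$$
\sum_qn_q(t)\leq4N+Ck\,\#\mathcal A_t.
$$
We integrate over $I$ and use \eqref{intn}:
$$
\sum_q\Big(\frac{(1-2\eps)^2}{2\pi}M_q^2-CkM_q\Big)\leq4NT.
$$
Now $k=o(M_q)$, and $\int_q|\kappa|^2=(1+o(1))M_q^2$ by \eqref{model}. Hence
$$
\int_{\mathcal R}|\kappa|^2\leq(1+o(1))\frac{1+\eps}{(1-2\eps)^2}\,8\pi TR^2,
$$
and it remains to note that $\sqrt{1+\eps}<(1+4\eps)(1-2\eps)$ for $0<\eps\leq1/10$.
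\end{proof}

\subsection{The contribution of the other cells}

To sum Lemma \ref{lemirr}, we need to know that few Whitney squares matter. Let $B_0=T/\log^2T$. A Whitney square $Q$ which meets $U$ is called \emph{deep} if $\max_Q|V|<\delta e^{-B_0}$, and \emph{shallow} otherwise. We denote by $\mathcal G$ the union of the deep squares.

\begin{lemma}\label{lemdeep}
There are at most $CR^2T^{-1}\log^7T$ deep squares.
\end{lemma}

\begin{proof}
The function $h=\max(\log|V|,-T)$ is subharmonic and locally Lipschitz in $\Omega$. Let $Q$ be deep, $a\in Q\cap U$, and let $a^*$ be a point of $\partial\Omega$ nearest to $a$. Let $a_i\in[a,a^*]$ be at distance $d_i=(9/10)^i|a-a^*|$ from $a^*$, for $0\leq i\leq l$, where $l$ is the first index with $d_l\leq T^{-28}$. Then $l\leq C\log T$, $d_l\geq T^{-28}/2$ and $\dist(a_i,\partial\Omega)=d_i$. With $\mathcal B_i=D(a_i,d_i/2)$, we claim that
\begin{equation}\label{chain}
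\sum_{i=0}^l\frac1{d_i}\int_{\mathcal B_i}\big(|\nabla h|+m\big)\geq cB_0.
\end{equation}

By Lemma \ref{lemOmega} $(i)$ at $a_l$, the functions $S$ and $V$ are holomorphic near $a^*$. One of the three inequalities in \eqref{defOmega} is therefore an equality at $a^*$.

If $\dist(a^*,E)=T$ or $|\nabla w(a^*)|=T$, the integral of $m$ along $[a,a^*]$ is at least $T/2$, because $a\in\Omega_1$. The piece $[a_l,a^*]$ contributes at most $1$. By subharmonicity, the piece $[a_i,a_{i+1}]$ contributes at most $Cd_i^{-1}\int_{\mathcal B_i}m$. This gives \eqref{chain}.

If $|V(a^*)|=\delta$, then $|V(a_l)|\geq\delta/2$, so the mean of $h$ over $\mathcal B_l$ is at least $\log(\delta/2)$. On the other hand $h\leq\log\delta-B_0$ on $Q$, which fills a fixed proportion of $\mathcal B_0$. Consecutive discs $\mathcal B_i$ overlap in a fixed proportion as well. The $L^1$ Poincar\'e inequality on each of them gives \eqref{chain} again.

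\medskip

Each $\mathcal B_i$ is covered by $O(1)$ Whitney squares, with sides comparable to $d_i$. By \eqref{chain}, there is a Whitney square $Q'\subset D(a,Cr_Q)$, with $r_{Q'}\geq T^{-30}$, such that
$$
\int_{Q'}\big(|\nabla h|+m\big)\geq c\,r_{Q'}\frac T{\log^3T}.
$$
If $Q'\notin\mathcal Q$, then $\nabla h=0$ on $Q'$. Otherwise, Lemma \ref{lemirr} bounds the integral of $|\nabla h|$ over $Q'\setminus\mathcal R$ by $T^{9/10}r_{Q'}$. In both cases, the Cauchy--Schwarz inequality gives
$$
\int_{Q'}\big(|\kappa|^2\mathbf 1_{\mathcal R}+m^2\big)\geq c\,\frac{T^2}{\log^6T}.
$$
By Proposition \ref{propcount} and Lemma \ref{lemOmega} $(iv)$, there are $O(R^2T^{-1}\log^6T)$ such squares $Q'$. Each is associated with $O(1)$ squares $Q$ of any given side, and only $O(\log T)$ sides occur.
\end{proof}

\begin{prop}\label{propU}
There holds
$$
\int_U|\kappa|\,m\leq(1+4\eps)\sqrt{8\pi T}\,R\,\|m\|_{L^2(\mathcal G)}+o(\sqrt T)R^2.
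$$
\end{prop}

\begin{proof}
Let $Q$ be shallow. Apply Lemma \ref{lemlandau} to $V$, with $B=B_0$, on the disc of radius $12r_Q$ centered at a maximum point of $|V|$ on $Q$. Since $|V|\leq\delta^2$ on $U$, the estimate \eqref{remez} with $H=\eps T-B_0$ gives $|U\cap Q|\leq Ce^{-\eps(\log^2T)/2}r_Q^2$. By \eqref{L1}, $\int_{U\cap Q}|\kappa|\leq T^{-30}r_Q$. There are at most $\pi R^2T^{60}$ shallow squares. By the Cauchy--Schwarz inequality and \eqref{maxm}, they contribute $O(R^2)$.

By Lemma \ref{lemirr}, Lemma \ref{lemdeep} and \eqref{maxm}, the set $(U\cap\mathcal G)\setminus\mathcal R$ contributes at most
$$
T^{9/10}\sum_{Q\text{ deep}}r_Q\max_Qm\leq CT^{2/5}(\log T)^{7/2}R^2=o(\sqrt T)R^2.
$$
On $\mathcal G\cap\mathcal R$ we use the Cauchy--Schwarz inequality and Proposition \ref{propcount}.
\end{proof}

\section{Asymptotics and almost minimizers}\label{sec6}

Combining Propositions \ref{propridge}, \ref{propLA} and \ref{propU}, and using $1+4\eps\leq(1+10\eps)(1-3\eps)$, we find that under \eqref{H},
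\begin{equation}\label{main}
\sqrt{\beta T}\,\big(1-\mathcal D_{\beta,R}(u)\big)\leq(1+10\eps)\frac{\|m\|_{L^2(\mathcal G)}}R+o(1).
\end{equation}
We stress that the term $o(1)$ does not depend on $R$ or $u$.

\subsection{Proof of Theorem \ref{thm2}}

By Lemma \ref{lemOmega} $(iv)$, the right-hand side of \eqref{main} is at most $2\sqrt\pi(1+11\eps)$ when $\beta$ is large in terms of $\eps$. Fix such a $\beta$. Let $R$ be large and let $u\in\E$ satisfy $\mathcal D_{\beta,R}(u)\leq1$. The pair $(\widetilde u,R')$ of Lemma \ref{lemtrunc} either satisfies \eqref{H}, or is such that $\mathcal D_{\beta,R'}(\widetilde u)>1$. In both cases,
$$
1-\mathcal D_{\beta,R}(u)\leq2(1+11\eps)\sqrt{\frac\pi{\beta T}}+O(R^{-1/2}),
$$
and this is trivially true if $\mathcal D_{\beta,R}(u)>1$. Letting $R\to\infty$, then $\beta\to\infty$, then $\eps\to0$, we get
$$
\limsup_{\beta\to\infty}\sqrt{\beta\log\beta}\,(1-\rho_\beta)\leq2\sqrt\pi.
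$$
Conversely, \eqref{defJ}, \eqref{defL} and Proposition \ref{propstripes} give
$$
1-\rho_\beta\geq\J_\beta(u_{L_\beta})\geq(2-o(1))\sqrt{\frac\pi{\beta\log\beta}}.
$$
The statement on $u_\triangle$ is part of Proposition \ref{proptri}. \qed

\subsection{Proof of Theorem \ref{thm3}}

Take $\eps=\eta^3/1000$. Let $(\widetilde u,R')$ be given by Lemma~\ref{lemtrunc}. For large $R$ this pair satisfies \eqref{H}; we let $S$, $m$, $\Omega$ and $\mathcal G$ refer to it. For $\beta$ and then $R$ large, the hypothesis and \eqref{main} give
$$
\|m\|_{L^2(\mathcal G)}\geq2\sqrt\pi(1-12\eps)R'.
$$
Since $m^2=2+2|S'|^2-(1-|S'|)^2$ and $\int_{\mathcal G}|S'|^2\leq\pi R'^2$, it follows that
$$
2\,|D_{R'}\setminus\mathcal G|+\int_{\mathcal G}\big(1-|S'|\big)^2\leq4\pi R'^2-\int_{\mathcal G}m^2\leq96\,\eps\,\pi R'^2.
$$
By Lemma \ref{lemdeep}, the deep squares of side less than $r=\sqrt T/\log^4T$ have total area $O(R^2/\log T)$. By Chebyshev's inequality, every $z\in D_R$ outside a set of area at most $\eta\pi R^2$ therefore satisfies
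$$
D(z,r)\subset\Omega\qquad\text{and}\qquad\big|1-|S'(z)|\big|\leq\eta/2.
$$

It remains to return to $u$. On $\Omega$ we have $|\widetilde u|\geq e^{-2T^3}$ by Lemma \ref{lemaway}, and $|u-\widetilde u|\leq e^{-R/2}$. Hence $f/\widetilde f\to1$ uniformly on $\Omega$ as $R\to\infty$, with $\beta$ fixed. For large $R$ and $z$ as above, $f$ has no zero in $D(z,r)$, and Cauchy's estimate gives $|(f'/f)'(z)-S'(z)|\leq\eta/2$. As the Hessian of $-\log|u|$ has eigenvalues $1\pm|(f'/f)'|$, the theorem is proved. \qed

\appendix

\section{Useful facts from function theory}\label{app}

\subsection{Polynomials on connected sets}

Let $K\subset\C$ be compact and connected, of diameter $d>0$, and let $P$ be a polynomial of degree at most $n$, with $n\geq1$. Pommerenke \cite{Pom} proved that $\max_K|P'|\leq\frac{en^2}{2\operatorname{cap}K}\max_K|P|$. Since $\operatorname{cap}K\geq d/4$,
\begin{equation}\label{markov}
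\max_K|P'|\leq\frac{6n^2}d\max_K|P|.
\end{equation}
Iterating and summing the Taylor series, we get
\begin{equation}\label{growth}
|P(z)|\leq e^6\max_K|P|\qquad\text{if }\dist(z,K)\leq d/n^2.
\end{equation}

\subsection{Logarithmic derivatives}

\begin{lemma}\label{lemlandau}
Let $\Phi$ be holomorphic on $D(a,r)$, with $\Phi(a)\neq0$ and $|\Phi|\leq e^B|\Phi(a)|$ for some $B\geq1$. Let $z_1,\dots,z_n$ be its zeros in $\ov{D(a,r/2)}$, with multiplicity. Then $n\leq2B$, and on $D=D(a,r/4)$,
\begin{equation}\label{landau}
\frac{\Phi'}\Phi=\sum_{i=1}^n\frac1{z-z_i}+G,\qquad G\text{ holomorphic},\quad|G|\leq\frac{CB}r.
\end{equation}
Moreover, for every measurable $Z\subset D$ and every $H>0$,
\begin{gather}
\int_Z|\Phi'/\Phi|\leq CB\,|Z|^{1/2},\label{L1}\\
\big|\{z\in D:|\Phi(z)|\leq e^{-H}|\Phi(a)|\}\big|\leq Cr^2e^{-H/(2B)}.\label{remez}
\end{gather}
The constant $C$ is absolute.
\end{lemma}

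\begin{proof}
The bound on $n$ follows from Jensen's formula, and \eqref{landau} is Landau's lemma \cite[\S3.9]{Tit}. It implies \eqref{L1}, because $\int_Z|z-z_i|^{-1}\leq2\sqrt{\pi|Z|}$. Integrating \eqref{landau} gives $|\Phi(z)/\Phi(a)|\geq e^{-CB}\prod_i(|z-z_i|/r)$ on $D$. Since $|z-z_i|\leq r$ and $n\leq2B$, the arithmetic-geometric mean inequality yields
$$
\Big|\frac{\Phi(a)}{\Phi(z)}\Big|^{1/(2B)}\leq\frac Cn\sum_{i=1}^n\frac r{|z-z_i|},
$$
where the right-hand side is read as $C$ if $n=0$. Its integral over $D$ is $O(r^2)$, and Chebyshev's inequality gives \eqref{remez}.
\end{proof}

\subsection{Rational cut-off functions}

Let $K_s$ be the closed square of center $0$ and side $s$.

\begin{lemma}\label{lemrunge}
For every integer $k\geq3$ there is a rational function $\omega$ of degree at most $Ck$ such that
$$
|\omega-1|\leq C3^{-k}\quad\text{on }K_{1-\eps},\qquad|\omega(z)|\leq\frac{C3^{-k}}{(1+|z|)^3}\quad\text{on }\ov{\C\setminus K_1}.
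$$
The constant $C$ depends only on $\eps$.
\end{lemma}

\begin{proof}
Runge's theorem on the Riemann sphere provides a rational function $\omega_0$ with $\omega_0(\infty)=0$, such that $|\omega_0-1|\leq1/4$ on the first set and $|\omega_0|\leq1/4$ on the second one. The function $v=\omega_0/(1-\omega_0)$ satisfies $|v|\geq3$ on the first set, and $|v|\leq\min\big(1/3,\,C/(1+|z|)\big)$ on the second one. We take $\omega=v^k/(1+v^k)$.
\end{proof}

\subsection{Fatou's theorem}\label{secfatou}

For a rational map of degree at least two, the basin of each attracting fixed point contains a critical point \cite[Theorem 8.6]{Mil}, hence a critical value. Distinct basins being disjoint, the number of attracting fixed points is at most the number of distinct critical values.

\begin{thebibliography}{99}

\bibitem{AS} M. Abramowitz and I. A. Stegun, \emph{Handbook of mathematical functions}. National Bureau of Standards, 1964.

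\bibitem{Abr} A. A. Abrikosov, On the magnetic properties of superconductors of the second group. \emph{Soviet Phys. JETP} 5 (1957), 1174--1182.

\bibitem{ABN} A. Aftalion, X. Blanc and F. Nier, Lowest Landau level functional and Bargmann spaces for Bose--Einstein condensates. \emph{J. Funct. Anal.} 241 (2006), 661--702.

\bibitem{BE} W. Bergweiler and A. Eremenko, Green's function and anti-holomorphic dynamics on a torus. \emph{Proc. Amer. Math. Soc.} 144 (2016), 2911--2922.

\bibitem{Cheng} Q. Cheng, The Abrikosov ratio in the lowest Landau level: sharp values, rigidity, and stability. Preprint, arXiv:2612.12459.

\bibitem{Davis} P. J. Davis, \emph{The Schwarz function and its applications}. Carus Mathematical Monographs 17, 1974.

\bibitem{DS} G. Di Fratta and V. V. Slastikov, The triangular Abrikosov constant and the Thomas--Fermi $\Gamma$-limit of rotating Bose--Einstein condensates. Preprint, arXiv:2611.17543.

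\bibitem{GST} P. Germain, V. Schwinte and L. Thomann, On the stability of the Abrikosov lattice in the Lowest Landau Level. arXiv:2404.06085.

\bibitem{Hed} H. Hedenmalm, Bloch functions, asymptotic variance, and geometric zero packing. \emph{Amer. J. Math.} 142 (2020), 267--321.

\bibitem{HX} H. Hedenmalm and S.-Y. Xie, Uniform Green packing and quantitative transversality on compact Riemann surfaces. Preprint, arXiv:2610.14990.

\bibitem{KN} D. Khavinson and G. Neumann, On the number of zeros of certain rational harmonic functions. \emph{Proc. Amer. Math. Soc.} 134 (2006), 1077--1085.

\bibitem{KS} D. Khavinson and G. \'Swi\k{a}tek, On the number of zeros of certain harmonic polynomials. \emph{Proc. Amer. Math. Soc.} 131 (2003), 409--414.

\bibitem{KRA} W. H. Kleiner, L. M. Roth and S. H. Autler, Bulk solution of Ginzburg--Landau equations for type II superconductors: upper critical field region. \emph{Phys. Rev.} 133 (1964), A1226--A1227.

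\bibitem{LW} C.-S. Lin and C.-L. Wang, Elliptic functions, Green functions and the mean field equations on tori. \emph{Ann. of Math.} 172 (2010), 911--954.

\bibitem{Mil} J. Milnor, \emph{Dynamics in one complex variable}, third edition. Princeton University Press, 2006.

\bibitem{Mon} H. L. Montgomery, Minimal theta functions. \emph{Glasgow Math. J.} 30 (1988), 75--85.

\bibitem{OAI} OpenAI, An atomic certificate for triangular-lattice universal optimality. Preprint, September 2026.

\bibitem{Pom} Ch. Pommerenke, On the derivative of a polynomial. \emph{Michigan Math. J.} 6 (1959), 373--375.

\bibitem{Shi} M. Shishikura, On the quasiconformal surgery of rational functions. \emph{Ann. Sci. \'Ecole Norm. Sup.} 20 (1987), 1--29.

\bibitem{Tit} E. C. Titchmarsh, \emph{The theory of the Riemann zeta-function}, second edition. Oxford University Press, 1986.

\bibitem{Wen} A. Wennman, Discrepancy densities for planar and hyperbolic zero packing. \emph{J. Funct. Anal.} 272 (2017), 5282--5306.

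\end{thebibliography}

\end{document}
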